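\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sz}{\mathscr{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}_{\mathcal{L}}}
\newcommand{\hp}{h^p_{\mathcal{L}}}
\newcommand{\Lip}[1]{\Lambda^{#1}_{\mathcal{L}}}
\newcommand{\pt}{e^{-t\mathcal{L}}}
\newcommand{\cro}{\varrho}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\HCZO}{\mathrm{HCZO}}
\newcommand{\bmo}{\mathrm{bmo}_{\mathcal{L}}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
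\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[A direct proof of the Hermite endpoint criteria]
{A direct proof of the endpoint criteria for Hermite--Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL=-\Delta+|x|^2$ on $\RR^n$. Bui and Ly found testing conditions for a
Calder\'on--Zygmund operator adapted to $\LL$ to be bounded on the Hardy spaces
$\hp$, $0<p\le1$, and on the Lipschitz spaces $\Lip{s}$, $s\ge0$. We give a
short proof of their theorems, based on one Taylor expansion of the heat
kernel. It needs neither a molecular decomposition nor the identification of
the dual of $\hp$. It also reaches an endpoint, at which the necessary and the
sufficient conditions coincide for non-integer smoothness.
\end{abstract}

\maketitle

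\section{Introduction}

The aim of this note is to give an elementary proof of the cancellation
criteria of Bui and Ly \cite{BL} for singular integrals on the Hardy and
Lipschitz spaces of the Hermite operator $\LL=-\Delta+|x|^2$.

On the classical space $H^p(\RR^n)$, a sufficiently regular
Calder\'on--Zygmund operator $T$ is bounded when $T^*$ annihilates the
polynomials of degree at most $n(1/p-1)$. On Goldberg's local spaces \cite{Go}
this can be relaxed to a smoothness requirement on the images of polynomials
under $T^*$; see \cite{Ko,DLPV1,DLPV2,BLloc}. For Hermite and Schr\"odinger
operators, criteria in terms of $T1$ or $T^*1$ appear in
\cite{BCFST,MSTZ,BLL} and, more recently, in \cite{DLT}. The Hermite theory was
carried in \cite{BL} beyond the ranges $p>\frac{n}{n+1}$ and $s<1$, to all
$0<p\le1$ and $s\ge0$. We know of no other proof in this generality.

To state the results we need the critical radius
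\[
\cro(x):=\frac1{1+|x|},\qquad x\in\RR^n,
\]
and the following classes of operators from \cite{BL}.

\begin{Definition}[Hermite--Calder\'on--Zygmund operators]
Let $M\in\NN_0$ and $\ve\in(0,1]$. Let $T$ be bounded on $L^2(\RR^n)$ and be
represented off the diagonal by a kernel $K$ with
\begin{equation}\label{eq:size}
|K(x,y)|\lesssim|x-y|^{-n}\Big(1+\frac{|x-y|}{\cro(y)}\Big)^{-M-\ve}.
\end{equation}
We write $T\in\HCZO_{(2)}(M,\ve)$ if $K(x,\cdot)$ is of class $C^M$ away from
$x$ and
\begin{equation}\label{eq:smooth}
|\partial_2^\gamma K(x,y)-\partial_2^\gamma K(x,y')|
\lesssim\frac{|y-y'|^\ve}{|x-y|^{n+M+\ve}},
\qquad|\gamma|=M,\quad|x-y|>2|y-y'|.
\end{equation}
We write $T\in\HCZO_{(1)}(M,\ve)$ if this regularity holds instead for the
transposed kernel $K(y,x)$.
\end{Definition}

For each $z\in\RR^n$ fix a real function $\chi_z\in C_0^\infty(B(z,2\cro(z)))$,
equal to $1$ on $B(z,\cro(z))$, with
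$\|\partial^\gamma\chi_z\|_\infty\le C_\gamma\cro(z)^{-|\gamma|}$. The operators
are tested on
\[
g_{z,\alpha}(y):=(y-z)^\alpha\chi_z(y),\qquad\alpha\in\NN_0^n.
\]
The spaces $\hp$ and $\Lip{s}$ are recalled in Section \ref{sec:spaces}.
Throughout, the indices $0<p\le1$ and $s\ge0$ are linked by
\[
s=n(1/p-1),\qquad\text{that is,}\qquad(n+s)p=n.
\]

\begin{Theorem}[Hardy spaces]\label{thm:hardy}
Let $\om\ge0$, $\ve\in(0,1]$ and $T\in\HCZO_{(2)}(\floor{\om},\ve)$. Consider
the condition
\begin{equation}\label{eq:hardycond}
\sup_{z\in\RR^n}\cro(z)^{\om-|\alpha|}\|T^*g_{z,\alpha}\|_{\Lip{\om}}<\infty,
\qquad|\alpha|\le\floor{\om}.
\end{equation}
\begin{enumerate}[\upshape(a)]
\item If $\om\notin\ZZ$ and \eqref{eq:hardycond} holds, then $T$ has a bounded
extension to $\hp$ whenever
\begin{equation}\label{eq:range}
0\le s\le\om\qquad\text{and}\qquad s<\floor{\om}+\ve.
\end{equation}
\item If $T$ is bounded on $\hp$ for some $0<p\le1$, then \eqref{eq:hardycond}
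holds with $s=n(1/p-1)$ in place of $\om$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Lipschitz spaces]\label{thm:lip}
Let $\om\ge0$, $\ve\in(0,1]$ and $T\in\HCZO_{(1)}(\floor{\om},\ve)$. Consider
the condition
\begin{equation}\label{eq:lipcond}
\sup_{z\in\RR^n}\cro(z)^{\om-|\alpha|}\|Tg_{z,\alpha}\|_{\Lip{\om}}<\infty,
\qquad|\alpha|\le\floor{\om}.
\end{equation}
\begin{enumerate}[\upshape(a)]
\item If $\om\notin\ZZ$ and \eqref{eq:lipcond} holds, then $T$ has a bounded
extension to $\Lip{s}$ for every $s$ satisfying \eqref{eq:range}.
\item If $T$ is bounded on $\Lip{s}$ for some $s\ge0$, then \eqref{eq:lipcond}
holds with $s$ in place of $\om$.
\end{enumerate}
\end{Theorem}

These are the two main theorems of \cite{BL}, where the range in (a) is
$0\le s<\min\{\om,\floor{\om}+\ve\}$. The range \eqref{eq:range} adds the point
$s=\om$ when $\om<\floor{\om}+\ve$. Thus, for non-integer
$s<\floor{s}+\ve$, the testing condition of order $s$ is \emph{equivalent} to
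boundedness. In parts (a), the bound on $\partial^\gamma\chi_z$ is needed only
for $\gamma=0$.

Let us compare the two proofs. The one in \cite{BL} has three main components.
The first is a molecular theory, in which a molecule is split into atoms by the
method of Taibleson and Weiss \cite{TW}, using polynomial projections on dyadic
annuli, dual bases and summation by parts. The second is the duality
$(\hp)^*=\Lip{s}$, obtained through an operator-adapted Campanato space and the
general theory of Hardy spaces associated with operators. The third is a bound
for $\|g_{z,\alpha}\|_{\Lip{s}}$ by means of Hermite spectral projectors.

Here nothing is done to split $Ta$ into atoms. Instead we expand the heat
kernel at the centre $z$ of the atom $a$ and multiply the Taylor polynomial by
$\chi_z$. The result is a combination of the functions $g_{z,\alpha}$, to which
the hypothesis applies, and the remainder is controlled by the pointwise decay
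of $Ta$ (Proposition \ref{prop:max}). In place of duality we show directly that
the Lipschitz norm can be computed on atoms (Proposition \ref{prop:test}). The
bound for $g_{z,\alpha}$ follows at once from the semigroup form of that norm.
Apart from textbook facts we quote two results, both also quoted in \cite{BL}:
Dziuba\'nski's atomic decomposition (Theorem \ref{thm:atomic}) and the norm
equivalence \eqref{eq:norm}.

Several ideas are borrowed. Estimating a maximal function by a Taylor expansion
is classical \cite[Chapter III]{St}. Dafni, Lau, Picon and Vasconcelos
\cite[Section 3]{DLPV1} did this for compactly supported atoms with approximate
moments in the local Hardy spaces, and observed there the special role of
integer $s$. Their argument is the closest precedent for Proposition
\ref{prop:max}. Approximate moments in the Hermite setting occur in
\cite{LN,BL}. Proposition \ref{prop:test} is a Hermite version of the classical
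Campanato description of Lipschitz spaces. The way in which
\eqref{eq:hardycond} controls the moments of $Ta$, and the schemes for
necessity and for transposition, follow \cite{BL}.

Section \ref{sec:spaces} contains the facts about the function spaces, and
Section \ref{sec:proofs} the proofs of the two theorems.

\bigskip
{\bf Notation:} The pairing $\ip{f,g}=\int fg$ is bilinear, and $T^*$ is the
corresponding transpose. (The Hilbert space adjoint gives the same condition
\eqref{eq:hardycond}.) If $B=B(z,r)$ then $\lambda B=B(z,\lambda r)$. We write
$\|\cdot\|_q$ for the norm of $L^q(\RR^n)$. Implicit constants may depend on
the operator and on fixed indices, but not on points, radii, times or atoms.

\section{Hermite endpoint spaces}\label{sec:spaces}

We begin with the critical radius and the heat kernel $H_t(x,y)$ of $\pt$.
Note that
\begin{equation}\label{eq:rho}
\max\{r,\cro(y)\}\le2\max\{r,\cro(z)\}\qquad\text{if }|y-z|\le r.
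\end{equation}
For $r\ge1$ this holds because $\cro\le1$, and for $r<1$ because
$1+|z|\le2(1+|y|)$.

\begin{Lemma}[Heat kernel estimates]\label{lem:heat}
The kernel $H_t$ is positive, symmetric and at most
$(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. For all $\gamma\in\NN_0^n$ and $k\ge0$,
\begin{align}
|\partial_y^\gamma H_t(x,y)|
&\lesssim t^{-(n+|\gamma|)/2}e^{-|x-y|^2/16t}
 \Big(1+\frac{\sqrt t}{\cro(y)}\Big)^{-k}\label{eq:heat1}\\
&\lesssim|x-y|^{-n-|\gamma|}\Big(1+\frac{|x-y|}{\cro(y)}\Big)^{-k}.\label{eq:heat2}
\end{align}
\end{Lemma}

\begin{proof}
These bounds are well known. Mehler's formula \cite{Th} reads
\[
H_t(x,y)=(2\pi\sinh2t)^{-n/2}e^{-\Theta/4},\qquad
\Theta=|x-y|^2\coth t+|x+y|^2\tanh t,
\]
and gives the first sentence. Since $\tanh t\le\coth t$, we have
$|\nabla_y\Theta|^2\lesssim\Theta\coth t$ and
$|\nabla_y^2\Theta|\lesssim\coth t$, and also
$\Theta\ge|x-y|^2/2t+|y|^2\tanh t$. Hence
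\[
|\partial_y^\gamma H_t(x,y)|\lesssim
(\sinh2t)^{-n/2}(\coth t)^{|\gamma|/2}e^{-|y|^2(\tanh t)/8}\,e^{-|x-y|^2/16t}.
\]
For $t\le1$ we have $\sinh2t\sim\tanh t\sim t$, and for $t\ge1$ the first three
factors are $O(e^{-nt-c|y|^2})$. This proves \eqref{eq:heat1}. For
\eqref{eq:heat2} use $1+d/\cro\le(1+d/\sqrt t)(1+\sqrt t/\cro)$ with $d=|x-y|$.
\end{proof}

In particular, $\pt$ is a contraction on $L^1$, $L^2$ and $L^\infty$, and is
strongly continuous on the first two. It maps $L^\infty$ into $\sz$, and its
norm on $L^\infty$ is $O((1+t)^{-k})$ for every $k$. The maximal operator
$\MM f:=\sup_{t>0}|\pt f|$ is bounded on $L^2$.

\subsection{Hardy spaces and a maximal estimate}

\begin{Definition}[Hardy spaces and atoms]
The space $\hp$ consists of the $f\in\sz'$ with
$\|f\|_{\hp}:=\|\MM f\|_p<\infty$. For $s\ge0$ and $M\in\NN_0$, a function $a$
is an \emph{$(s,M)$-atom} on $B=B(z,r)$ if $|a|\le r^{-n-s}\one_B$ and, in case
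$r<\cro(z)$,
\[
\int a(y)\,y^\alpha\,dy=0,\qquad|\alpha|\le M.
\]
\end{Definition}

It is convenient to impose no upper bound on $r$.

\begin{Theorem}[{Atomic decomposition \cite[Theorem 1.12]{Dz}}]\label{thm:atomic}
Let $M\ge\floor{s}$. Every $f\in\hp$ can be written as $f=\sum_j\lambda_ja_j$
in $\sz'$, where the $a_j$ are $(s,M)$-atoms and
$\sum_j|\lambda_j|^p\lesssim\|f\|_{\hp}^p$.
\end{Theorem}

The atoms in \cite{Dz} either have radius comparable to $\cro(z)$ or are
classical $H^p$ atoms. Those of the first kind are constant multiples of ours,
after enlarging the ball. Those of the second kind split into classical atoms
with any prescribed number of vanishing moments \cite[Chapter III, \S2]{St}.
This gives the form stated above.

The next proposition is the main step of the proof.

\begin{Proposition}[Maximal estimate]\label{prop:max}
Let $M\in\NN_0$ and $\om,N\in(M,M+1)$, and let $0\le s\le\om$ and $s<N$.
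Suppose that a function $f$ and a ball $B=B(z,r)$ satisfy
\begin{enumerate}[\upshape(i)]
\item $\|f\|_2\le r^{-s-n/2}$;
\item $|f(y)|\le r^{N-s}|y-z|^{-n-N}$ for $y\notin2B$;
\item $|\ip{f,g_{z,\alpha}}|\le r^{\om-s}\cro(z)^{|\alpha|-\om}$ for
$|\alpha|\le M$.
\end{enumerate}
Then $\|f\|_{\hp}\lesssim1$.
\end{Proposition}

\begin{proof}
By H\"older's inequality and (i),
$\|\MM f\|_{L^p(4B)}\lesssim r^{n/p-n/2}\|f\|_2\le1$.

Now fix $t>0$ and $x\notin4B$. Put $d=|x-z|$, $\cro=\cro(z)$ and
$m=\min\{d,\cro\}$. Let $P(y)=\sum_{|\alpha|\le M}c_\alpha(y-z)^\alpha$ be the
Taylor polynomial of $H_t(x,\cdot)$ at $z$, and let
$R=H_t(x,\cdot)-\chi_zP$. Then
\begin{equation}\label{eq:split}
\pt f(x)=\sum_{|\alpha|\le M}c_\alpha\ip{f,g_{z,\alpha}}+\ip{f,R}.
\end{equation}
By \eqref{eq:heat2} with $k=M+1-|\alpha|$,
\begin{equation}\label{eq:coeff}
|c_\alpha|\lesssim d^{-n-M-1}m^{M+1-|\alpha|}.
\end{equation}
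Using (iii), $m\le\cro$ and $r^{\om-s}\le d^{\om-s}$, we bound the sum in
\eqref{eq:split} by a constant times
\[
d^{\om-s-n-M-1}\,m\,\cro^{M-\om}
=d^{-n-s}\min\big\{(d/\cro)^{\om-M},(d/\cro)^{\om-M-1}\big\}.
\]

For the remainder we claim that
\[
|R(y)|\lesssim
\begin{cases}
d^{-n-M-1}|y-z|^{M+1},&|y-z|\le d/2,\\
d^{-n-M}|y-z|^M+H_t(x,y),&|y-z|>d/2.
\end{cases}
\]
The second line follows from \eqref{eq:coeff} and $m\le d$. For the first,
write $R=(H_t(x,\cdot)-P)+(1-\chi_z)P$. Taylor's theorem and \eqref{eq:heat2}
handle the first term. The second term vanishes unless $|y-z|\ge\cro\ge m$, and
then \eqref{eq:coeff} applies.

Since $M<N<M+1$ and $d\ge4r$, conditions (i) and (ii) give
\[
\int_{|y-z|\le d/2}|f(y)||y-z|^{M+1}dy\lesssim r^{N-s}d^{M+1-N},\qquad
\int_{|y-z|>d/2}|f(y)||y-z|^{M}dy\lesssim r^{N-s}d^{M-N}.
\]
Moreover $|f(y)|\lesssim r^{N-s}d^{-n-N}$ for $|y-z|>d/2$, and
$\int H_t(x,y)\,dy\le1$. Hence $|\ip{f,R}|\lesssim r^{N-s}d^{-n-N}$.

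None of these bounds depends on $t$, so
\[
\MM f(x)\lesssim d^{-n-s}
\Big[(r/d)^{N-s}+\min\big\{(d/\cro)^{\om-M},(d/\cro)^{\om-M-1}\big\}\Big].
\]
As $(n+s)p=n$, polar coordinates yield
\[
\int_{\RR^n\setminus4B}(\MM f)^p\lesssim
\int_4^\infty u^{-(N-s)p}\,\frac{du}u
+\int_0^\infty\min\{u^{\om-M},u^{\om-M-1}\}^p\,\frac{du}u.
\]
Both integrals are finite because $N>s$ and $M<\om<M+1$.
\end{proof}

\subsection{Lipschitz spaces and testing on atoms}

Fix a smooth $\varphi$ supported in $[\frac14,1]$ with no zeros in
$[2^{-7/4},2^{-1/4}]$.

\begin{Definition}[Lipschitz spaces]
For $s>0$, the space $\Lip{s}$ consists of the functions $g$ such that
$\cro^kg\in L^2$ for some $k$ and
\[
\|g\|_{\Lip{s}}:=\sup_{j\in\ZZ}2^{js}\|\varphi(2^{-j}\sqrt\LL)g\|_\infty<\infty.
\]
For $s=0$ it is the space $\bmo$ of \cite{DGMTZ}. Its norm is the larger of the
BMO seminorm of $g$ and the supremum of the averages of $|g|$ over the balls
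$B(z,r)$ with $r\ge\cro(z)$.
\end{Definition}

For $s>0$ we use this definition only through its standard semigroup form
\cite[Corollary 3.8]{BBD}: for every integer $\ell>s/2$,
\begin{equation}\label{eq:norm}
\|g\|_{\Lip{s}}\sim\sup_{t>0}t^{-s/2}\|Q_tg\|_\infty,
\qquad Q_t:=(t\LL)^\ell\pt.
\end{equation}

\begin{Proposition}[Testing on atoms]\label{prop:test}
Suppose that $s>0$ and $M\ge\floor{s}$, or that $s=M=0$. A locally integrable
function $g$ belongs to $\Lip{s}$ if and only if
\[
A:=\sup\{|\ip{g,a}|:a\text{ is an $(s,M)$-atom}\}
\]
is finite, and then $\|g\|_{\Lip{s}}\sim A$. If $s>0$, every $g\in\Lip{s}$ is
bounded.
\end{Proposition}

\begin{proof}
Let $s=M=0$. The supremum over the atoms on $B=B(z,r)$ equals
$r^{-n}\int_B|g|$ if $r\ge\cro(z)$, and $r^{-n}\inf_c\int_B|g-c|$ otherwise. So
the assertion restates the definition of $\bmo$. From now on let $s>0$, and
fix an integer $\ell$ with $2\ell\ge M+n+s$.

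\smallskip
\underline{Step 1:} $A\lesssim\|g\|_{\Lip{s}}$. Suppose that $g\in\sz'$ and
$\|Q_tg\|_\infty\le t^{s/2}$ for all $t>0$. We have
\begin{equation}\label{eq:repro}
g=c_\ell\int_0^\infty\pt Q_tg\,\frac{dt}t\qquad\text{in }\sz'.
\end{equation}
Indeed, for Schwartz functions this follows from the spectral theorem, with
absolute convergence in each of the norms $\|\LL^k\cdot\|_2$ because
$\LL\ge n$; now transpose. The integral in \eqref{eq:repro} converges
absolutely in $L^\infty$, so $g$ is bounded.

An $(s,M)$-atom $a$ on $B=B(z,r)$ satisfies
\[
\|\pt a\|_1\lesssim r^{-s}\min\{1,(r/\sqrt t)^{M+1}\}.
\]
The first bound holds since $\|a\|_1\lesssim r^{-s}$. If $r\ge\cro(z)$, the
second follows from \eqref{eq:heat1} with $\gamma=0$ and $k=M+1$, since
$\cro\le2r$ on $B$ by \eqref{eq:rho}. If $r<\cro(z)$, subtract from
$H_t(x,\cdot)$ its Taylor polynomial of degree $M$ at $z$, and apply
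\eqref{eq:heat1} with $|\gamma|=M+1$ to the integral form of the remainder.
Since $0<s<M+1$, we conclude from \eqref{eq:repro} that
\[
|\ip{g,a}|\lesssim\int_0^\infty t^{s/2}\|\pt a\|_1\,\frac{dt}t\lesssim1.
\]

\smallskip
\underline{Step 2:} $\|g\|_{\Lip{s}}\lesssim A$. Atoms of radius $r\ge1$ need
no cancellation, so $\int_{B(z,r)}|g|\le Ar^{n+s}$ for all $z$ and $r\ge1$.
Thus $g\in\sz'$, and the integrals below converge absolutely. Write
\[
\LL^\ell b=\sum_{|\gamma|\le2\ell}\partial^\gamma(P_\gamma b),
\]
where $P_\gamma$ is a polynomial of degree at most $2\ell-|\gamma|$. It and all
its derivatives are $O(\cro(y)^{|\gamma|-2\ell})$.

Fix $x$ and $t=r^2$. Choose $\eta\in C_0^\infty(B(0,1))$ with $\int\eta=1$, and
set
\[
b_z(y)=H_t(x,y)\,\eta\Big(\frac{y-z}r\Big),\qquad
a_{z,\gamma}=r^{2\ell}\partial^\gamma(P_\gamma b_z).
\]
Since $H_t(x,y)=r^{-n}\int b_z(y)\,dz$, we have
\begin{equation}\label{eq:Qt}
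Q_tg(x)=r^{-n}\sum_{|\gamma|\le2\ell}\int\ip{g,a_{z,\gamma}}\,dz.
\end{equation}
Put $G(z)=e^{-|x-z|^2/32t}$ and $\tilde r=\max\{r,\cro(z)\}$. By
\eqref{eq:heat1} with $k=2\ell$, and because $r\le r/\cro(y)$,
\[
|\partial^\nu b_z(y)|\lesssim
G(z)\,r^{-n-|\gamma|}\Big(1+\frac r{\cro(y)}\Big)^{|\gamma|-2\ell},
\qquad\nu\le\gamma.
\]
The function $a_{z,\gamma}$ is supported in $B(z,r)$, where Leibniz' rule and
\eqref{eq:rho} give
\[
|a_{z,\gamma}(y)|\lesssim G(z)\,r^{-n}\Big(\frac r{r+\cro(y)}\Big)^{2\ell-|\gamma|}
\lesssim G(z)\,r^{-n}(r/\tilde r)^{2\ell-|\gamma|}.
\]
If $|\gamma|>M$, the moments of $a_{z,\gamma}$ vanish up to order $M$, so it is
$CG(z)r^s$ times an atom on $B(z,r)$. If $|\gamma|\le M$, then
$2\ell-|\gamma|\ge n+s$, so it is $CG(z)r^s$ times an atom on $B(z,\tilde r)$,
where no cancellation is required. Therefore \eqref{eq:Qt} gives
\[
|Q_tg(x)|\lesssim Ar^{s-n}\int G(z)\,dz\lesssim At^{s/2}.
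\]
By Step 1 the function $g$ is bounded, and \eqref{eq:norm} completes the proof.
\end{proof}

The following consequence is all that we need about the pairing of the two
scales.

\begin{Lemma}\label{lem:pair}
Let $f\in\hp$ and $g\in\Lip{s}$.
\begin{enumerate}[\upshape(a)]
\item If $g$ is bounded and $f=\sum_j\lambda_ja_j$ as in Theorem
\ref{thm:atomic}, then
\[
\sum_j\lambda_j\ip{a_j,g}=\lim_{t\to0}\ip{f,\pt g}.
\]
\item If $f$ and $fg$ are integrable, then
$|\ip{f,g}|\lesssim\|f\|_{\hp}\|g\|_{\Lip{s}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $\pt g\in\sz$, we have $\ip{f,\pt g}=\sum_j\lambda_j\ip{a_j,\pt g}$.
The numbers $\ip{a_j,\pt g}$ are bounded uniformly in $j$ and $t$. For $s=0$
this holds since $\|a_j\|_1\lesssim1$. For $s>0$ it follows from Proposition
\ref{prop:test}, since $\pt$ does not increase the right side of
\eqref{eq:norm}. Each of them tends to $\ip{a_j,g}$ as $t\to0$, and
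$\sum_j|\lambda_j|<\infty$, so dominated convergence applies.

(b) If $g$ is bounded, the limit in (a) is $\ip{f,g}$. Take $M=\floor{s}$ and
use Proposition \ref{prop:test} together with
$\sum_j|\lambda_j|\lesssim\|f\|_{\hp}$. If $g$ is unbounded, then $s=0$. The
truncations $g\min\{1,k/|g|\}$ have $\bmo$ norm at most $2\|g\|_{\bmo}$, and we
let $k\to\infty$ by dominated convergence.
\end{proof}

It remains to estimate the test functions.

\begin{Lemma}\label{lem:bump}
For every $s\ge0$ the space $\sz$ embeds continuously in $\Lip{s}$, and
$\|g_{z,\alpha}\|_{\Lip{s}}\lesssim\cro(z)^{|\alpha|-s}$ for each $\alpha$.
\end{Lemma}

\begin{proof}
For $s=0$ use $\|g\|_{\bmo}\le2\|g\|_\infty$. Let $s>0$ and $\ell>s/2$. The
operator $\LL^\ell$ is a combination of terms $y^\beta\partial^\gamma$ with
$|y^\beta|\le\cro(y)^{|\gamma|-2\ell}$. So \eqref{eq:heat1} bounds the kernel
$t^\ell\LL_y^\ell H_t(x,y)$ of $Q_t$ by $Ct^{-n/2}e^{-|x-y|^2/16t}$. Hence
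\[
\|Q_tg\|_\infty\lesssim\min\{\|g\|_\infty,\ t^\ell\|\LL^\ell g\|_\infty\},
\qquad g\in\sz,
\]
which gives the embedding. Since $\cro\sim\cro(z)$ on the support of $\chi_z$,
for $g=g_{z,\alpha}$ the right side is at most a constant times
$\cro(z)^{|\alpha|}\min\{1,(t/\cro(z)^2)^\ell\}\le\cro(z)^{|\alpha|-s}t^{s/2}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Since $\cro\le1$, condition \eqref{eq:size} implies
$|K(x,y)|\lesssim|x-y|^{-n-\ve}$. So for any atom $a$, the functions $Ta$ and
$T^*a$ lie in $L^2$ and are $O(|x|^{-n-\ve})$ at infinity. In particular they
are integrable.

\subsection{Proof of Theorem \ref{thm:hardy}}
{\it Part (a).} Put $M=\floor{\om}$ and choose $N$ with
$\max\{M,s\}<N<M+\ve$. Beyond the remark just made, we use \eqref{eq:size} only
through its symmetric consequence
\begin{equation}\label{eq:sym}
|K(x,y)|\lesssim|x-y|^{-n-N}\max\{\cro(x),\cro(y)\}^N.
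\end{equation}

\smallskip
\underline{Step 1:} {\it $\|Ta\|_{\hp}\lesssim1$ for every $(s,M)$-atom $a$.}
Let $B=B(z,r)$ be the ball of $a$. We check the hypotheses of Proposition
\ref{prop:max} for $Ta$, up to constants. Condition (i) is the $L^2$
boundedness of $T$. Since $r^{s-\om}a$ is an $(\om,M)$-atom, Proposition
\ref{prop:test} and \eqref{eq:hardycond} give (iii):
\[
|\ip{Ta,g_{z,\alpha}}|=|\ip{a,T^*g_{z,\alpha}}|
\lesssim r^{\om-s}\cro(z)^{|\alpha|-\om},\qquad|\alpha|\le M.
\]
For (ii), let $x\notin2B$. If $r<\cro(z)$, subtract from $K(x,\cdot)$ its
Taylor polynomial of degree $M$ at $z$. Then \eqref{eq:smooth} yields
\[
|Ta(x)|\lesssim\|a\|_1\,r^{M+\ve}|x-z|^{-n-M-\ve}\lesssim r^{N-s}|x-z|^{-n-N},
\]
and Proposition \ref{prop:max} applies.

If $r\ge\cro(z)$, then \eqref{eq:sym} and \eqref{eq:rho} give
\[
|Ta(x)|\lesssim r^{-s}|x-z|^{-n-N}\max\{r,\cro(x)\}^N.
\]
This is (ii) outside the set $E=\{x\notin2B:\cro(x)>2r\}$. As $E$ misses the
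support of $\chi_z$, Proposition \ref{prop:max} applies to
$\one_{\RR^n\setminus E}Ta$. For $x\in E$ we have
$|x-z|\ge\cro(z)^{-1}-\cro(x)^{-1}>1/(2r)$. Thus
$|x-z|^{-1}<2r<\cro(x)\le1$, and
\[
|Ta(x)|\lesssim r^{N-s}\cro(x)^{n+N}\le\cro(x)^{n+N}.
\]
The fixed function $\cro^{n+N}$ belongs to $\hp$, by Proposition
\ref{prop:max} with the ball $B(0,1)$. Since $H_t>0$, it follows that
$\|\one_ETa\|_{\hp}\lesssim1$, and Step 1 is complete.

\smallskip
\underline{Step 2:} {\it Extension to $\hp$.} A uniform bound on atoms does not
by itself imply boundedness \cite{Bo}, so we give the argument. Let
$\phi\in\sz$. By Step 1 and Lemmas \ref{lem:pair}(b) and \ref{lem:bump}, every
$(s,M)$-atom $a$ satisfies
\begin{equation}\label{eq:Tphi}
|\ip{a,T^*\phi}|=|\ip{Ta,\phi}|\lesssim\|\phi\|_{\Lip{s}}<\infty.
\end{equation}
If $s>0$, Proposition \ref{prop:test} shows that
$T^*\phi\in\Lip{s}\cap L^\infty$. The same is true for $s=0$, because
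\eqref{eq:range} always contains a positive index and $L^\infty\subset\bmo$.

Decompose $f\in\hp$ as $\sum_j\lambda_ja_j$ by Theorem \ref{thm:atomic}. By
\eqref{eq:Tphi}, the series $F=\sum_j\lambda_jTa_j$ converges in $\sz'$. Hence
$\MM F\le\sum_j|\lambda_j|\MM(Ta_j)$, and Step 1 gives
$\|F\|_{\hp}\lesssim\|f\|_{\hp}$. By Lemma \ref{lem:pair}(a),
\[
\ip{F,\phi}=\sum_j\lambda_j\ip{a_j,T^*\phi}=\lim_{t\to0}\ip{f,\pt T^*\phi}.
\]
So $F$ is independent of the decomposition, is linear in $f$, and equals $Tf$
when $f\in L^2$. The map $f\mapsto F$ is the required extension.

\medskip
{\it Part (b).} Let $a$ be an $(s,\floor{s})$-atom. The identity operator has
kernel $0$, and it satisfies \eqref{eq:hardycond} for every $\om$ by Lemma
\ref{lem:bump}. Applying Step 1 to it, with $\ve=1$ and $s<\om<\floor{s}+1$,
we get
\begin{equation}\label{eq:atomnorm}
\|a\|_{\hp}\lesssim1.
\end{equation}
If $T$ is bounded on $\hp$, Lemmas \ref{lem:pair}(b) and \ref{lem:bump} now
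give
\[
|\ip{a,T^*g_{z,\alpha}}|=|\ip{Ta,g_{z,\alpha}}|
\lesssim\|Ta\|_{\hp}\|g_{z,\alpha}\|_{\Lip{s}}\lesssim\cro(z)^{|\alpha|-s}.
\]
Proposition \ref{prop:test} turns this into
$\|T^*g_{z,\alpha}\|_{\Lip{s}}\lesssim\cro(z)^{|\alpha|-s}$. \qed

\subsection{Proof of Theorem \ref{thm:lip}}
{\it Part (a).} The kernel of $T^*$ satisfies \eqref{eq:smooth} and the
symmetric bound \eqref{eq:sym}, and \eqref{eq:lipcond} is condition
\eqref{eq:hardycond} for $T^*$. So the proof of Theorem \ref{thm:hardy}(a)
shows that $T^*$ is bounded on $\hp$.

Every $g\in\Lip{s}$ is locally square integrable and satisfies
$\int|g|\cro^{n+\ve}<\infty$. For $s>0$ this holds because $g$ is bounded, and
for $s=0$ these are standard properties of BMO \cite[Chapter IV, \S1]{St}. We
may therefore define $Tg$ in the usual way: on any ball $B$,
\[
Tg(x):=T(g\one_{2B})(x)+\int_{\RR^n\setminus2B}K(x,y)g(y)\,dy.
\]
This is independent of $B$ and agrees with $T$ when $g\in L^2$. For an
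$(s,\floor{s})$-atom $a$, the product $g\,T^*a$ is integrable, and
$\ip{Tg,a}=\ip{g,T^*a}$ by Fubini's theorem. Lemma \ref{lem:pair}(b) and
\eqref{eq:atomnorm} give
\[
|\ip{Tg,a}|\lesssim\|g\|_{\Lip{s}}\|T^*a\|_{\hp}\lesssim\|g\|_{\Lip{s}}.
\]
By Proposition \ref{prop:test}, $\|Tg\|_{\Lip{s}}\lesssim\|g\|_{\Lip{s}}$.

\medskip
{\it Part (b).} By Lemma \ref{lem:bump},
$\|Tg_{z,\alpha}\|_{\Lip{s}}\lesssim\|g_{z,\alpha}\|_{\Lip{s}}
\lesssim\cro(z)^{|\alpha|-s}$. \qed

\begin{Remark}
The set $E$ in Step 1 is needed only for Theorem \ref{thm:lip}, because
\eqref{eq:size} is not invariant under transposition. For example, if
$0\ne\psi\in C_0^\infty$, the kernel $(1+|x|^2)^{-(n+M+\ve)/2}\psi(y)$ defines
an operator in $\HCZO_{(1)}(M,\ve)$ whose transpose violates \eqref{eq:size}.
Working with \eqref{eq:sym} justifies the passage from $T$ to $T^*$ without
strengthening the hypotheses.
\end{Remark}

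\end{document}
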